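\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ei}{E_\infty}
\newcommand{\sm}{\setminus}
\newcommand{\msi}{\par\medskip\noindent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of the existence theorem\\ for sliding minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

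\noindent{\bf Abstract.}
David and Labourie solved the sliding Plateau problem in dimension $2$ when the boundary
$\Gamma\subset\R^n$ consists of disjoint $C^{1+\alpha}$ loops and has good access to the complement of
its convex hull. We give a short proof of their theorem, including its weighted version, which uses no
regularity theorem along $\Gamma$ or along the singular set. The main step is to fill the short loops of
the limit of a minimizing sequence by Lipschitz disks. We do this outside of a few holes, enlarge the
holes in the parameter domain, and repeat.

\msi{\bf R\'esum\'e en Fran\c cais.}
Nous donnons une preuve courte du th\'eor\`eme d'existence de David et Labourie pour le probl\`eme de
Plateau glissant. Elle n'utilise la r\'egularit\'e $C^1$ qu'aux points plats situ\'es hors de la fronti\`ere.

\msi{\bf Key words/Mots cl\'es.}
Plateau problem, sliding boundary, Lipschitz extension, monotonicity formula.

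\tableofcontents

\section{Introduction}\label{S1}

Let $n\ge3$, and let $\Gamma\subset\R^n$ be the union of finitely many disjoint simple closed curves of
class $C^{1+\alpha}$, where $0<\alpha\le1$. A \emph{sliding deformation} of a closed set $F$ is a family
of maps $\varphi_t:F\to\R^n$, $0\le t\le1$, jointly continuous in $t$ and $x$, such that
\begin{equation}\label{slide}
\varphi_0=\id,\qquad \varphi_t(F\cap\Gamma)\subset\Gamma\ \text{ for all } t,\qquad
\varphi_1\text{ is Lipschitz.}
\end{equation}
Given a compact set $E_0$, denote by $\cE=\cE(E_0,\Gamma)$ the class of the sets $\varphi_1(E_0)$, where
$\{\varphi_t\}$ is a sliding deformation of $E_0$. Deformations can be concatenated, so $\cE$ is stable
under sliding deformations. Our purpose is to give a new proof of the following result.

\begin{thm}[David and Labourie \cite{DL}]\label{t1}
Suppose that $\Gamma$ has good access to the complement of its convex hull (Definition~\ref{access}).
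Then for every compact set $E_0\subset\R^n$, the measure $\HH^2$ attains its infimum on $\cE(E_0,\Gamma)$.
\end{thm}

In $\R^3$ the assumption holds when $\Gamma$ lies on the boundary of a convex body. We shall also prove
the more general existence theorem of \cite{DL}, which allows a H\"older weight and replaces the convex
hull by a compact set; this is Theorem~\ref{t2} below.

\medskip
By a theorem of Labourie \cite{La}, a subsequence of any minimizing sequence converges, in the sense of
measures, to a sliding minimal set $\Ei$. The difficulty is to find a member of $\cE$ which is contained
in $\Ei$ up to a null set. The usual method is to describe $\Ei$ well enough to retract a neighborhood
onto it; see Feuvrier \cite{Fv}, Liang \cite{Li} and Fang \cite{Fa} for other settings, and Morgan
\cite{Mo} for size-minimizing currents under a similar convexity assumption. In \cite{DL} the description
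comes from the boundary regularity theory of \cite{Dvv} and from the interior theory of \cite{Ta,Dcc}. For
each local model a projection and a contraction are built, and these are then matched across models and
scales.

We shall need neither the description nor the retraction. Since the competitors have dimension $2$, it is
enough to join nearby points of $\Ei$ by short paths, and to fill short loops by Lipschitz disks in
$\Ei$. This is obtained in two steps.

First, every limit of rescalings of $\Ei$, even with moving centers, is a star-shaped union of convex
polygons. This follows from monotonicity formulas and from the fact that a compact $1$-manifold has an
even number of endpoints.

Second, a short loop in $\Ei$ is close to a loop in such a limit, where it can be filled. Over the flat
part of the limit, $\Ei$ is a graph, so the filling can be lifted to $\Ei$, except on some small squares of
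the parameter domain. Filling these holes by the same procedure would multiply the Lipschitz constant by a
fixed factor at each generation. But the total area of the holes is as small as we wish, so there is room
to enlarge all of them by this factor through a change of parameters. After this change, the iteration
does not increase the Lipschitz constant.

Several ideas are borrowed. Building a Lipschitz map by repeatedly filling the holes of a cube goes back
to Kaufman \cite{Ka}; see Wenger and Young \cite{WY} and Lytchak, Wenger and Young \cite{LWY} for its use
in extension problems. Lemma~\ref{shade} is a form of David's monotonicity formula with a shade
\cite{Dmono} (compare \cite{EWW}), for which we include a proof. A parity argument is used to find
singular points in \cite[Section 16]{Dhh}. The use of \cite{La} at the start is as in \cite{DL}, and our
last section is a variant of the end of \cite[Section 10]{DL}, from which we take the idea of the map
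$\psi$. No statement proved in \cite{DL} is used, and from \cite{Dvv} we only need the preliminary
description of minimal cones. The recent classification of boundary cones in $\R^3$ by De Lellis and
Glaudo \cite{DG} is not needed either. We do not remove the access condition, and we do not recover the
biLipschitz parameterizations of \cite[Section 12]{DL}.

Section~\ref{S2} lists the known results that we use, and Section~\ref{S3} states the general theorem.
The first step occupies Sections~\ref{S4} and~\ref{S5}, and the second one Section~\ref{S6}. The minimizer
is constructed in Section~\ref{S7}.

\section{Minimizing sequences and almost minimal sets}\label{S2}

We consider the functional
\begin{equation}\label{J}
J(F)=\int_F f\,d\HH^2,\qquad\text{where } C_0^{-1}\le f\le C_0\ \text{ and }\
|f(x)-f(y)|\le C_0|x-y|^\alpha \text{ on }\R^n,
\end{equation}
and we set $m_0=\inf_{\cE}J$. Using the same exponent for $f$ and $\Gamma$ costs nothing. Weak convergence
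of measures is tested on compactly supported continuous functions.

Let $F$ be a closed set of locally finite measure $\HH^2$. It is \emph{coral} if it is the support of
$\HH^2_{|F}$. A sliding deformation of $F$ takes place \emph{in the open ball $B$} if all the $\varphi_t$
are the identity outside of a fixed compact subset of $B$, and map $F\cap B$ into $B$. We write
$W=\{x\in F:\varphi_1(x)\ne x\}$. The set $F$ is \emph{almost minimal}, with constant $c$, if
\begin{equation}\label{am}
\HH^2(W)\le\HH^2(\varphi_1(W))+c\,r^{2+\alpha}
\end{equation}
for all sliding deformations in balls of small enough radius $r$. It is \emph{minimal} if this holds with
$c=0$ in all balls. These notions will also be used with $\Gamma$ replaced by a line or by the empty set.
Writing $F\cap B$ instead of $W$ in \eqref{am} defines the same sets \cite[Proposition 20.9]{Dss}.

We shall use the following five facts.

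\msi{\bf (A) The direct method} \cite[Corollary 4.1]{La}.
\emph{If $m_0<\infty$, every minimizing sequence $\{E_k\}$ for $J$ in $\cE$ has a subsequence such that
$\HH^2_{|E_k}\rightharpoonup\HH^2_{|\Ei}$, where $\Ei$ is a coral set, possibly empty. Moreover
$J(\Ei)\le m_0$, and $J(W)\le J(\varphi_1(W))$ for every sliding deformation of $\Ei$ in a ball.}

\msi{\bf (B) Ahlfors regularity} \cite[Proposition 4.74 and Section 5]{Dss}.
\emph{Such a set $\Ei$ is rectifiable, and there are $C,r_0>0$ such that}
\begin{equation}\label{ar}
C^{-1}r^2\le\HH^2(\Ei\cap B(x,r))\le Cr^2\qquad\text{for }x\in\Ei,\ 0<r\le r_0.
\end{equation}
By (A) and \eqref{J} we have $\HH^2(W)\le(1+Cr^\alpha)\HH^2(\varphi_1(W))$ in balls of radius $r$. Together
with \eqref{ar}, this shows that $\Ei$ is almost minimal.

\msi{\bf (C) Limits} \cite[Theorem 3.3]{La}.
\emph{Let the boundary be a line or the empty set, and let $F_k$ be closed sets such that $\HH^2_{|F_k}$
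converges weakly to a Radon measure $\mu$. Suppose that for each ball $B$ there are $\varepsilon_k\to0$ such
that $\HH^2(W)\le\HH^2(\varphi_1(W))+\varepsilon_k$ for all sliding deformations of $F_k$ in $B$. Then the
support $X$ of $\mu$ is rectifiable and minimal, and $\mu=\HH^2_{|X}$.}

\msi{\bf (D) Regularity at flat interior points} \cite[Chapter IV]{Alm}, \cite[Corollary 12.25]{Dcc}.
\emph{Let $F_k$ be coral sets which satisfy \eqref{am}, with the same $c$ and with empty boundary, in all
the balls contained in an open ball $B$. Suppose that they converge in $B$ to a plane $P$, both as measures
and in Hausdorff distance. Then each point of $P\cap B$ has a neighborhood in which $F_k$ is, for $k$
large, the graph over $P$ of a $C^1$ function, and these functions tend to $0$ in $C^1$.}

\msi{\bf (E) Minimal cones} \cite[Proposition 14.1]{Dhh}, \cite[Proposition 2.1]{Dvv}.
\emph{Let $Z$ be a coral minimal cone centered at $0$, whose boundary $L$ is empty or a line through $0$.
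Then $Z\cap\partial B(0,1)$ is a finite union of great circles and arcs of great circles. They meet only at
common endpoints, with angles at least $2\pi/3$, and each endpoint outside of $L$ belongs to exactly three
arcs.}

\medskip
A \emph{cone of type $\bY$} is the union of three half planes which meet at angles $2\pi/3$ along a line,
its spine. By (E), near any $\xi\in Z\sm\{0\}$ the cone $Z$ consists of at most three half planes bounded
by $\R\xi$, and if there are three, they form a cone of type $\bY$. We then call $\xi$ a $\bY$-point.

Apart from this, we use the Federer--Fleming projection and the basic theory of varifolds: the
monotonicity formula with its equality case, and Allard's regularity and compactness theorems
\cite[\S\S17, 19, 24, 42]{Si}.

\section{Good access and the general statement}\label{S3}

For $F\subset\R^n$, $x\in\R^n$ and $r>0$, set $F^{x,r}=r^{-1}(F-x)$. A \emph{blow-up limit} of a closed set
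$F$ at $x$ is a limit, in local Hausdorff distance, of sets $F^{x,r_k}$ with $r_k\to0$.

\begin{defi}[\cite{DL}]\label{access}
Let $K\supset\Gamma$ be compact. Then $\Gamma$ has \emph{good access to the complement of $K$} if the
following holds at each $x_0\in\Gamma$, where $L_0$ denotes the vector line tangent to $\Gamma$ at $x_0$.
No blow-up limit of $K$ at $x_0$ contains a set $Y\cap B(e_0,c)$, where $Y$ is a cone of type $\bY$ with
spine $L_0$, $e_0$ is a unit vector of $L_0$, and $c>0$.
\end{defi}

\begin{thm}[{\cite[Theorem 3.2]{DL}}]\label{t2}
Let $J$ be as in \eqref{J}, with $m_0<\infty$, and suppose that $\Gamma$ has good access to the complement
of a compact set $K\supset\Gamma$. Suppose that there is a minimizing sequence $\{E_k\}$ for $J$ in $\cE$
such that $E_k\subset K$, or merely such that $\HH^2_{|E_k}$ converges weakly to a measure supported in
$K$. Then $J$ attains its infimum on $\cE$.
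\end{thm}

Theorem~\ref{t1} is the case where $f=1$ and $K$ is the convex hull of $\Gamma$. Indeed there is nothing to
prove if $m_0=\infty$. Otherwise we apply to a minimizing sequence the nearest point projection onto $K$,
which is $1$-Lipschitz and fixes $\Gamma$.

From now on we work under the assumptions of Theorem~\ref{t2}. We pass to a subsequence as in (A), and
obtain a compact set $\Ei\subset K$.

\section{Limits of \texorpdfstring{$\Ei$}{E} with moving centers}\label{S4}

We say that pairs $(F_k,\Gamma_k)$ converge to $(X,L)$ when $X$ is coral,
$\HH^2_{|F_k}\rightharpoonup\HH^2_{|X}$, and $\Gamma_k\to L$ in local Hausdorff distance. Let $\cX$ be the
set of all the limits of sequences
\begin{equation}\label{seq}
(\Ei^{x_k,r_k},\Gamma^{x_k,r_k}),\qquad x_k\in\R^n,\quad r_k\to0.
\end{equation}

\begin{lem}\label{compact}
Every sequence \eqref{seq} has a convergent subsequence. If $(X,L)$ is its limit, then $L$ is empty or a
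line, $X$ is rectifiable and minimal with boundary $L$, and $X$ satisfies \eqref{ar} for all radii. The
sets $\Ei^{x_k,r_k}$ also converge to $X$ in local Hausdorff distance.
\end{lem}

\begin{proof}
By \eqref{ar} we may assume that the measures converge. We may also assume that the boundaries converge to
$L$, which is empty or a line because $\Gamma$ is $C^1$. If $L$ is empty, each ball eventually misses the
boundary, and (C) applies by \eqref{am}. Otherwise, in balls whose radii tend to infinity,
$\Gamma^{x_k,r_k}$ is the graph over $L$ of a function $g_k$, with $\Lip(g_k)\to0$ and $g_k\to0$ locally
uniformly. The shear which subtracts $g_k$ maps this graph to $L$, is $(1+o(1))$-biLipschitz, and tends to
the identity. So the sheared sets have the same limit measure, and (C) applies to them. The remaining
assertions follow from \eqref{ar}.
\end{proof}

The class $\cX$ is invariant under translations and dilations, and it is sequentially compact by a diagonal
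argument. In particular it contains the blow-up limits of its members, and also their \emph{blow-down
limits}, which are obtained with a fixed center and radii tending to infinity.

Let $(X,L)\in\cX$. By minimality, the first variation $\delta X(v)=\int_X\dv_Xv\,d\HH^2$ vanishes for every
vector field $v\in C^1_c$ which is tangent to $L$ along $L$. The monotonicity formula at a point $y$, and its
equality case, only use fields that are radial from $y$. So they hold for all radii when $y\in L$ or
$X\cap L=\emptyset$, and for small radii in any case. Consequently the ratio
$\HH^2(X\cap B(y,r))/\pi r^2$ has a limit $\theta(X,y)$ as $r\to0$, and a limit $\theta(X,\infty)$,
independent of $y$, as $r\to\infty$. The blow-up and blow-down limits of $X$ are cones, to which (E) applies.
Finally,
\begin{equation}\label{mono}
\begin{gathered}
\text{if $y\in L$ or $X\cap L=\emptyset$, then }\theta(X,y)\le\theta(X,\infty),\\
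\text{and in case of equality $X$ is a cone centered at $y$.}
\end{gathered}
\end{equation}

For $\Ei$ itself we need the usual near monotonicity. It has a quick proof for smoothed ratios. Fix a
smooth nonincreasing function $\chi$ on $[0,\infty)$, constant near $0$ and supported in $[0,1)$, with
$\int_{\R^2}\chi(|z|)\,dz=1$, and set
\[
\Theta_F(x,r)=r^{-2}\int_F\chi(|z-x|/r)\,d\HH^2(z).
\]
This is an average of the ordinary ratios, so $\Theta_X(y,r)$ also tends to $\theta(X,y)$ and
$\theta(X,\infty)$ as $r$ tends to $0$ and $\infty$.

\begin{lem}\label{near}
There is a constant $C$ such that $\Theta_{\Ei}(x,r)\le\Theta_{\Ei}(x,s)+Cs^{\alpha/2}$ for
$0<r\le s\le C^{-1}$, provided that $x\in\Gamma$ or $s\le\dist(x,\Gamma)$.
\end{lem}

\begin{proof}
Take $x=0$. If $0\in\Gamma$, let $\Psi$ be the shear that maps $\Gamma$ to its tangent line near $0$, so
that $\Psi(0)=0$ and $|D\Psi(z)-I|\le C|z|^\alpha$. Otherwise let $\Psi=\id$. Set $v(z)=\chi(|z|/r)z$ and
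$t=r^{\alpha/2}$. The diffeomorphism $\varphi=\Psi^{-1}\circ(\id-tv)\circ\Psi$ is the endpoint of a sliding
deformation in $B(0,2r)$, and $D\varphi=I-tDv+O(r^\alpha)$ in that ball. By \eqref{am}, \eqref{ar} and the
area formula,
\[
0\le-t\int_{\Ei}\dv_{\Ei}v\,d\HH^2+C(t^2+r^\alpha)r^2 .
\]
Since $\chi'\le0$, we have $\dv_{\Ei}v\ge2\chi(|z|/r)+(|z|/r)\chi'(|z|/r)$, and the integral of the
right-hand side is $-r^3\partial_r\Theta_{\Ei}(0,r)$. Thus $\partial_r\Theta_{\Ei}(0,r)\ge-Cr^{\alpha/2-1}$,
and we integrate.
\end{proof}

Let $Z$ be a blow-up limit of $\Ei$ at a point $x_0$. By the lemma $\Theta_Z(0,\cdot)$ is constant, so $Z$
is a cone by \eqref{mono}. We claim that for $\xi\ne0$,
\begin{equation}\label{noY}
\theta(Z,\xi)\le\tfrac32,\qquad\text{and }\ \theta(Z,\xi)\le1\ \text{ if $x_0\in\Gamma$ and $\xi$ is
tangent to $\Gamma$ at $x_0$.}
\end{equation}
The first bound comes from (E). For the second one, $Z$ is contained in a blow-up limit of $K$ at $x_0$,
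so $\xi/|\xi|$ is not a $\bY$-point by Definition~\ref{access}. This is our only use of good access.

\section{All the limits are fans}\label{S5}

A \emph{polygon} will be a $2$-dimensional closed convex set, possibly unbounded, defined by finitely many
affine inequalities. A \emph{fan} is a finite union of polygons that have a point in common. By (E), the
nonempty cones considered there are fans.

\begin{pro}\label{fan}
If $(X,L)\in\cX$ and $X\neq\emptyset$, then $X$ is a fan.
\end{pro}

We start with a substitute for \eqref{mono} at points outside of $L$.

\begin{lem}\label{shade}
Let $(X,L)\in\cX$, where $L$ is a line, and let $y\notin L$. Then $\theta(X,y)\le\theta(X,\infty)+\frac12$,
and in case of equality $X$ is a fan.
\end{lem}

\begin{proof}
We first show that for all $v\in C_c^1(\R^n,\R^n)$,
\begin{equation}\label{nu}
\delta X(v)=\int_L\nu\cdot v\,d\HH^1,\qquad\text{with }\nu\perp L\text{ and }|\nu|\le1.
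\end{equation}
Let $\eta$ be a cutoff function equal to $1$ near $L$, supported within distance $\varepsilon$ of $L$, and
with $|\nabla\eta|\le C/\varepsilon$. Then $\delta X(v)=\delta X(\eta v)$. We cover the support of $\eta$ by
balls of radius $2\varepsilon$ centered at $\varepsilon$-spaced points of $L$, use \eqref{ar}, and let
$\varepsilon\to0$. This gives $|\delta X(v)|\le C\int_L|v|\,d\HH^1$. So \eqref{nu} holds with a bounded
$\nu$, which is normal to $L$ because tangent fields give $0$.

Let $p$ be a Lebesgue point of $\nu$, and let $Z$ be a blow-up limit of $X$ at $p$. The first variations of
the rescaled sets are locally bounded, so by Allard's compactness theorem these sets converge to $Z$ as
varifolds. Hence $\delta Z(v)=\int_{L-p}\nu(p)\cdot v\,d\HH^1$. Near a unit vector of $L-p$, the cone $Z$
consists of $j\le3$ half planes, whose outer conormals have mutual scalar products at most $-\frac12$. The sum of
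these conormals is $\nu(p)$, so $|\nu(p)|^2\le j-j(j-1)/2\le1$. This proves \eqref{nu}.

Now take $y=0$, let $a$ be the point of $L$ closest to $0$, and set $e=a/|a|$. The shade
$T=\{tz:z\in L,\ t\ge1\}$ is a half plane with outer conormal $-e$. Let $V$ be the sum of the varifolds
associated to $X$ and $T$. Its first variation is $(\nu-e)\HH^1_{|L}$. As in the usual monotonicity formula,
we test it on the field $(\max(|z|,s)^{-2}-R^{-2})_+\,z$, and let $s\to0$ and $R\to\infty$. We get
\[
\theta(X,\infty)+\tfrac12-\theta(X,0)
=\frac1\pi\int\frac{|z^\perp|^2}{|z|^4}\,dV+\frac1{2\pi}\int_L\frac{|a|\,(1-\nu\cdot e)}{|z|^2}\,d\HH^1(z),
\]
where $z^\perp$ is the component of $z$ normal to the tangent plane. Both terms on the right are
nonnegative.

If they vanish, then $\nu=e$ almost everywhere, so $V$ is stationary, and it is a cone. It is therefore equal
to its blow-up at $0$. That is, $\HH^2_{|X}+\HH^2_{|T}=\HH^2_{|Z}$, where now $Z$ is a blow-up limit of $X$
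at $0$. Write $Z$ as a finite union of convex sectors with vertex $0$. Then $X$ is obtained by intersecting
with $\{z\cdot e\le|a|\}$ the sectors that lie in the plane of $T$, and keeping the other ones. So it is a
fan.
\end{proof}

\begin{lem}\label{three}
Let $(X,L)\in\cX$, with $X\ne\emptyset$. One of the following holds:
\begin{enumerate}
\item[(a)] $X$ is a translate of a blow-up limit of $\Ei$;
\item[(b)] $L$ is a line and $\theta(X,\infty)\le1$;
\item[(c)] $L$ is empty and $\theta(X,\infty)\le\frac32$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(X,L)$ be the limit of \eqref{seq}; we take subsequences freely. We may assume that
$x_k\to x_0\in\Ei$. Set $s_k=|x_k-x_0|$. If $s_k/r_k$ is bounded we get (a), so assume that
$s_k/r_k\to\infty$.

Consider radii $t_k\to0$ such that $t_k/r_k\to\infty$, and such that $x_k\in\Gamma$ or
$t_k\le\dist(x_k,\Gamma)$. Let $(X',L')$ be a limit obtained with the centers $x_k$ and the radii $t_k$.
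Lemma~\ref{near} gives $\Theta_X(0,R)\le\Theta_{X'}(0,\varepsilon)$ for all $R>0$ and $0<\varepsilon<1$, and
hence
\begin{equation}\label{compare}
\theta(X,\infty)\le\theta(X',0).
\end{equation}

Suppose that $L$ is a line. We may move $x_k$ by $O(r_k)$ so that $x_k\in\Gamma$; this only translates $X$,
and we still have $s_k/r_k\to\infty$. Take $t_k=s_k$. Then $X'=Z-\xi$, where $Z$ is a blow-up limit of $\Ei$
at $x_0$ and $\xi=\lim(x_k-x_0)/s_k$ is a unit vector tangent to $\Gamma$. So (b) follows from \eqref{noY}
and \eqref{compare}.

Suppose that $L$ is empty, so that $\dist(x_k,\Gamma)/r_k\to\infty$. Take $t_k=\min(s_k,\dist(x_k,\Gamma))$.
If $s_k/t_k$ is bounded, then $X'=Z-\xi$ for a blow-up limit $Z$ at $x_0$ and some $\xi\ne0$, and
$\theta(X',0)\le\frac32$ by \eqref{noY}. If $s_k/t_k\to\infty$, then $L'$ is a line at distance $1$ from the
origin. The previous paragraph, applied to $X'$, gives $\theta(X',\infty)\le1$, and then
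$\theta(X',0)\le\frac32$ by Lemma~\ref{shade}. In both cases (c) follows from \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fan}]
In case (a), $X$ is a fan by (E). So assume (b) or (c). If some $y\in X\sm L$ has $\theta(X,y)\ge\frac32$,
equality holds in Lemma~\ref{shade} or in \eqref{mono}, and again $X$ is a fan.

We are left with the case where $\theta(X,y)<\frac32$ for all $y\in X\sm L$. By \eqref{mono}, a blow-up limit
at such a point has no $\bY$-point. By (E) it is a union of planes, hence a single plane, and
$\theta(X,y)=1$. By Allard's regularity theorem, $X\sm L$ is a smooth surface. This has the following
consequence.

\msi{\bf Parity.} \emph{Let $A$ be a closed ball or spherical shell, and let $H$ be a hyperplane through its
center, with $H\cap A\cap L=\emptyset$. If $X$ is transverse to $H\cap\partial A$, it meets this set in an even
number of points.}

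\medskip
Indeed, neither the assumptions nor the number of points change when $H$ is slightly translated. By Sard's
theorem we can arrange in this way that $H$ is transverse to $X\sm L$. Then $X\cap H\cap A$ is a compact
$1$-manifold, and the points in question form its boundary.

Let $Z$ be a blow-up or blow-down limit of $X$. It has no $\bY$-point $\xi$ outside of its boundary. For
otherwise, take a small ball $A$ centered at $\xi$, and the hyperplane $H$ through $\xi$ orthogonal to the
spine. Then $Z$ meets $H\cap\partial A$ transversally at three points, near which it is flat. By (D), the
rescalings of $X$ that converge to $Z$ eventually have three transverse intersections too, and this contradicts
parity. So, by (E), $Z$ is a union of planes and of half planes bounded by its boundary line. Its density at $0$
is a multiple of $\frac12$, and is an integer if $L=\emptyset$. In particular $\theta(X,\infty)\le1$, also in
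case (c).

If $X\cap L=\emptyset$, equality holds in \eqref{mono} at any point of $X$, and $X$ is a plane. Otherwise we
may assume that $0\in X\cap L$. If $\theta(X,0)=\theta(X,\infty)$, then $X$ is a cone, hence a fan. The only other
possibility is that $\theta(X,0)=\frac12$ and $\theta(X,\infty)=1$. Then a blow-up limit $Z_0$ at $0$ is a half
plane bounded by $L$, and a blow-down limit $Z_1$ is a plane or the union of two half planes bounded by $L$.
Choose a hyperplane $H$ through $0$ which contains neither $L$ nor $Z_1$. The sphere $H\cap\partial B(0,1)$
misses $L$, and it meets $Z_0$ transversally at one point and $Z_1$ at two points. By (D), there is a shell
$A=\{r\le|z|\le R\}$ such that $X$ meets $H\cap\partial A$ transversally at three points. This contradicts
parity.
\end{proof}

\section{We fill the short loops of \texorpdfstring{$\Ei$}{E}}\label{S6}

In this section $m\in\{1,2\}$ and $Q=[0,1]^m$. All the cubes are closed, with sides parallel to the axes.

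\begin{pro}\label{fill}
There is a constant $\Lambda_m\ge1$ such that every $\ell$-Lipschitz map $\gamma:\partial Q\to\Ei$, with
$0<\ell\le1/\Lambda_m$, has a $\Lambda_m\ell$-Lipschitz extension $Q\to\Ei$.
\end{pro}

We first solve the extension problem in a fan, in such a way that the edges are almost always avoided.

\begin{lem}\label{generic}
Let $X$ be a fan and $S$ a finite union of lines. Every Lipschitz map $\gamma:\partial Q\to X$ has a Lipschitz
extension $g:Q\to X$ such that $g^{-1}(S)$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
Let $G:Q\to\R^n$ be a Lipschitz extension of $\gamma$, and let $D$ be a cube of $\R^n$ that contains the
$1$-neighborhood of $G(Q)$. Triangulate $D$ so that its intersection with each polygon of $X$ is a subcomplex.
After a barycentric subdivision, the vertices of any simplex that lie in $X$ span a face contained in $X$, and
hence in one polygon. Keep fixed the vertices that lie in $X$, send the other ones to the common point of the
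polygons, and extend affinely. Each $n$-simplex $\sigma$ is mapped into a polygon $P_\sigma$ of $X$.

We modify this map inside each $n$-simplex $\sigma$: we send the barycenter to a point of $P_\sigma\sm S$, and
extend affinely on the cones over the faces of $\sigma$. Since $n\ge3$, nothing changes on $X$. We obtain a Lipschitz map
$\rho:D\to X$ which is the identity on $X\cap D$. None of its affine pieces takes all its values in a line of
$S$, so $\rho^{-1}(S)$ has measure zero.

For $w\in B(0,1)$, set $g_w(q)=\rho\big(G(q)+\dist(q,\partial Q)\,w\big)$. This is a Lipschitz extension of
$\gamma$. For each interior point $q$, we have $g_w(q)\notin S$ for almost every $w$. By Fubini's theorem,
$g=g_w$ works for almost every $w$.
\end{proof}

The next lemma is the main step. Notice that there is no factor $\Lambda$ on the boundaries of the holes.

\begin{lem}\label{holes}
If $m=2$, assume that Proposition~\ref{fill} holds for $m=1$. There is a constant $\Lambda\ge1$ with the
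following property. For every $\ell$-Lipschitz map $\gamma:\partial Q\to\Ei$, with $0<\ell\le1/\Lambda$, there
are finitely many disjoint cubes $Q_i\subset\inte Q$, with sides at most $\frac12$, and a
$\Lambda\ell$-Lipschitz extension
\[
u:Q\sm\bigcup_i\inte Q_i\longrightarrow\Ei
\]
of $\gamma$ which is $\ell$-Lipschitz on each $\partial Q_i$.
\end{lem}

\begin{proof}
Suppose not. For each integer $k$, the property fails with $\Lambda=k$ for some $\ell_k\le1/k$ and some
$\ell_k$-Lipschitz map. Let $x_k$ be the value of this map at $0$. We rescale it to a $1$-Lipschitz map
$\gamma_k:\partial Q\to F_k=\Ei^{x_k,\ell_k}$. Along a subsequence, $(F_k,\Gamma^{x_k,\ell_k})$ converges to a
pair $(X,L)$, and $\gamma_k$ converges uniformly to a Lipschitz map $\gamma:\partial Q\to X$.

By Proposition~\ref{fan}, $X$ is a fan. So there is a finite union of lines $S\supset L$ such that $X$ coincides
with a plane near each point of $X\sm S$. Let $g$ be given by Lemma~\ref{generic}, let $M\ge1$ be a Lipschitz
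constant for $g$, and set $M'=3M$ if $m=1$ and $M'=6\Lambda_1M$ if $m=2$.

\msi\emph{Choice of a grid.}
Cut $Q$ into $N^m$ cubes of side $1/N$. Call a cube \emph{bad} if it meets $\partial Q\cup g^{-1}(S)$, and
\emph{good} otherwise. This set is compact and has measure zero, so the number $b$ of bad cubes is $o(N^m)$. We
can therefore fix $N\ge2M'$ so large that
\begin{equation}\label{room}
\inte Q\ \text{ contains $b$ disjoint cubes $Q_1,\dots,Q_b$ of side $M'/N$.}
\end{equation}
Denote the bad cubes by $R_1,\dots,R_b$, and set $\Omega=Q\sm\bigcup_i\inte R_i$.

\msi\emph{Lifting to $F_k$.}
The image by $g$ of the union of the good cubes is a compact set $A\subset X\sm S$. By (D), $A$ is covered by
finitely many open sets in which, for $k$ large, $F_k$ is a normal graph over $X$ whose $C^1$ norm tends to $0$.
The graph maps agree on the overlaps, and define maps $p_k:A\to F_k$. These tend uniformly to the identity, and
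are $2$-Lipschitz for $k$ large.

Set $u_k=\gamma_k$ on $\partial Q$ and $u_k=p_k\circ g$ on the good cubes. At each remaining vertex $q$ of the
grid, let $u_k(q)$ be a point of $F_k$ closest to $g(q)$. For $k$ large we have $|u_k-g|\le1/N$ at all the
vertices, so the images of adjacent vertices lie within $3M/N$ of each other. If $m=2$, we extend $u_k$ to each
remaining edge as a $3\Lambda_1M$-Lipschitz path in $F_k$. The case $m=1$ of Proposition~\ref{fill} allows this as
soon as $3M\ell_k/N\le1/\Lambda_1$.

We now have a map $u_k:\Omega\to F_k$ which is $M'$-Lipschitz on each good cube and on each $\partial R_i$. By
cutting segments along the grid, we see that it is $M'$-Lipschitz on $\Omega$.

\msi\emph{Enlarging the holes.}
Let $R_i'$ be the cube with the same center as $R_i$ and half its side. There is a diffeomorphism of $Q$, equal
to the identity near $\partial Q$, which maps each $Q_i$ onto $R_i'$ by a similarity. When $m=1$, it suffices to
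number both families from left to right. When $m=2$, we shrink the squares $Q_i$ about their centers, move them
to the centers of the $R_i'$ while keeping them disjoint, and expand them; this motion extends to an isotopy
with compact support in $\inte Q$. We follow this diffeomorphism by the radial projection of each
$R_i\sm\inte R_i'$ onto $\partial R_i$, and get a Lipschitz map
\[
h:Q\sm\bigcup_i\inte Q_i\longrightarrow\Omega .
\]
It is the identity on $\partial Q$, and by \eqref{room} it maps $\partial Q_i$ onto $\partial R_i$ by a
similarity of ratio $1/M'$.

Thus $u_k\circ h$ extends $\gamma_k$ and is $1$-Lipschitz on each $\partial Q_i$. Its Lipschitz constant is at most
$M'\Lip(h)$, which does not depend on $k$. For $k$ large, scaling back contradicts the choice of $\gamma_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fill}]
We treat $m=1$ and then $m=2$, and take for $\Lambda_m$ the constant $\Lambda$ of Lemma~\ref{holes}. Apply the
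lemma to $\gamma$. The boundary values on each hole are $\ell$-Lipschitz, so the lemma applies again in each hole,
after a dilation of the domain (this replaces $\ell$ by a smaller number). It gives a $\Lambda\ell$-Lipschitz
extension to the hole minus smaller holes, and on their boundaries the map is again $\ell$-Lipschitz. We continue
in this way indefinitely.

After each generation, the whole map is still $\Lambda\ell$-Lipschitz. Indeed, a segment which leaves a hole
crosses its boundary, where the old and the new definitions agree. The holes of generation $j$ have sides at most
$2^{-j}$, so the union of the successive domains is dense in $Q$. Since $\Ei$ is closed, the map extends by
continuity to $Q$.
\end{proof}

We shall use the proposition in the following form. There are constants $\delta_0,C>0$ such that
\begin{gather}
\text{if $x,y\in\Ei$ and $|x-y|\le\delta_0$, a path in $\Ei$ of length $\le C|x-y|$ joins them;}
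\label{path}\\
\begin{gathered}
\text{if $\Delta$ is a triangle, every Lipschitz loop $\partial\Delta\to\Ei$ of length $\le\delta_0$}\\
\text{has a Lipschitz extension $\Delta\to\Ei$.}
\end{gathered}\label{disk}
\end{gather}
For \eqref{disk}, write the loop as $\gamma\circ\lambda$, where $\gamma:\partial Q\to\Ei$ has constant speed and
$\lambda:\partial\Delta\to\partial Q$ is Lipschitz. Extend $\gamma$ by the proposition, and extend $\lambda$ to a
Lipschitz map from $\Delta$ to the convex set $Q$.

\section{Construction of a minimizer}\label{S7}

Since $J(\Ei)\le m_0$, Theorem~\ref{t2} will follow if we find a set
\begin{equation}\label{goal}
E\in\cE\quad\text{such that}\quad\HH^2(E\sm\Ei)=0 .
\end{equation}
The argument below also covers the case where $\Ei$ is empty.

\msi{\bf Two reductions.}
Let $\eta$ be a compactly supported Lipschitz function equal to $1$ near $K$, and replace $E_k$ by its image
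under $x\mapsto\eta(x)x$. The new sets belong to $\cE$, have finite measure for $k$ large, and lie in a fixed
bounded set. The weak convergence of the original sequence gives
\begin{equation}\label{small}
\HH^2(E_k\sm U)\to0\qquad\text{for every open set }U\supset\Ei .
\end{equation}

From now on we only use these properties, together with \eqref{path} and \eqref{disk}. Like \eqref{goal}, they
are invariant under biLipschitz homeomorphisms of $\R^n$. So we may assume that $\Gamma$ is a finite union of
segments. Indeed, the natural map from $\Gamma$ to a fine inscribed polygonal curve differs from the identity by a
$\frac12$-Lipschitz map, and by Kirszbraun's theorem it extends to $\R^n$ with the same property.

\msi{\bf A map on $\Gamma$.}
Fix $\delta>0$, small compared to the constants in \eqref{path} and \eqref{disk}. Cut $\Gamma$ into finitely many
arcs of length at most $\delta$, and cut each arc that is not contained in $\Ei$ once more, at a point outside of
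$\Ei$. On each of the resulting arcs $I$ we define a Lipschitz map $\psi:I\to I$ which fixes the endpoints.

If $I\subset\Ei$ or $I\cap\Ei=\emptyset$, take $\psi=\id$. Otherwise $I$ has endpoints $a$ and $c$, with
$c\notin\Ei$. Let $a'$ be the first point of $I\cap\Ei$ when we start from $a$. Since $a=a'$ or $a\notin\Ei$, we
can take $\psi$ equal to $a'$ on a neighborhood of $I\cap\Ei$ in $I$.

The map $\psi:\Gamma\to\Gamma$ is Lipschitz and homotopic to the identity in $\Gamma$, and $|\psi-\id|\le\delta$.
By compactness, for all small $\tau>0$,
\begin{equation}\label{psi}
\psi(x)\in\Ei\qquad\text{when }x\in\Gamma\text{ and }\dist(x,\Ei)\le\tau .
\end{equation}
Fix such a $\tau$, with $\tau\le\delta$ and $\tau\Lip(\psi)\le\delta$.

\msi{\bf A map on a skeleton.}
Take a cube which contains $\Gamma$, $\Ei$ and all the $E_k$. Triangulate it by simplices of diameter at most
$\tau$, so that $\Gamma$ is a union of edges. Call a simplex \emph{close} if it is a face of an $n$-simplex that
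meets $\Ei$. Let $\Sigma_1$ be the union of all the edges, and let $\Sigma$ be the union of $\Sigma_1$ and of the
close triangles. We extend $\psi$ to a Lipschitz map $\Phi$ on $\Sigma$.

By \eqref{psi}, the close vertices and edges that lie in $\Gamma$ are already mapped into $\Ei$, and the images
of these edges are paths of length at most $\delta$. Send each other close vertex to a nearest point of $\Ei$, and
keep the remaining vertices fixed. The endpoints of a close edge are now sent to points of $\Ei$ at distance at
most $3\delta$. If this edge is not contained in $\Gamma$, map it to a path given by \eqref{path}. On the
remaining edges, extend affinely. The boundary of each close triangle is now mapped to a loop in $\Ei$ of length at
most $C\delta$, and we fill this loop by \eqref{disk}. The map $\Phi$ is Lipschitz on each simplex of the finite
complex $\Sigma$, hence on $\Sigma$, and
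\begin{equation}\label{image}
\Phi(\Sigma)\subset\Ei\cup\Phi(\Sigma_1),\qquad\text{with }\HH^2(\Phi(\Sigma_1))=0 .
\end{equation}

\msi{\bf Projection on the skeleton.}
Let $\pi_k$ be a Federer--Fleming projection of $E_k$ into the $2$-skeleton of our triangulation; see
\cite[Proposition 3.1]{DS} or \cite[Section 2]{La}. It is obtained by radial projections in the simplices of
dimensions $n,\dots,3$, from centers chosen by averaging. It is Lipschitz, it fixes the points of $E_k$ that lie
in the $2$-skeleton, and for every $n$-simplex $\sigma$,
\[
\pi_k(E_k\cap\sigma)\subset\sigma\qquad\text{and}\qquad
\HH^2(\pi_k(E_k\cap\sigma))\le C\,\HH^2(E_k\cap\sigma),
\]
where $C$ depends only on the triangulation.

Let $\Delta$ be a triangle which is not close. The points that $\pi_k$ sends to the relative interior of $\Delta$
come from the $n$-simplices that contain $\Delta$, and these do not meet $\Ei$. So
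$\HH^2(\pi_k(E_k)\cap\Delta)\to0$, by \eqref{small}. Fix $k$ so large that the compact set $\pi_k(E_k)$ omits an
interior point of each such $\Delta$, and project radially from this point onto $\partial\Delta$. We obtain a
Lipschitz map $\pi:E_k\to\Sigma$ which fixes $E_k\cap\Gamma$.

\msi{\bf Conclusion.}
The map $\Phi\circ\pi$ is Lipschitz on $E_k$, and it is equal to $\psi$ on $E_k\cap\Gamma$. Set $\varphi_0=\id$ and
$\varphi_1=\Phi\circ\pi$ on $E_k$, and on $E_k\cap\Gamma$ let $\varphi_t$ be the homotopy in $\Gamma$ from the
identity to $\psi$. By the Tietze theorem, this extends continuously to $[0,1]\times E_k$, and the extension is a
sliding deformation of $E_k$. Hence $E=\Phi(\pi(E_k))$ belongs to $\cE$, and by \eqref{image} it satisfies
\eqref{goal}. This proves Theorem~\ref{t2}, and Theorem~\ref{t1} follows. \qed

\begin{thebibliography}{EWW}

\bibitem[Al]{Alm} F. J. Almgren, Existence and regularity almost everywhere of solutions to elliptic variational
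problems with constraints. Mem. Amer. Math. Soc. 4 (1976), no. 165.

\bibitem[Da1]{Dhh} G. David, H\"older regularity of two-dimensional almost-minimal sets in $\R^n$.
Ann. Fac. Sci. Toulouse Math. 18 (2009), no. 1, 65--246.

\bibitem[Da2]{Dcc} G. David, $C^{1+\alpha}$-regularity for two-dimensional almost-minimal sets in $\R^n$.
J. Geom. Anal. 20 (2010), no. 4, 837--954.

\bibitem[Da3]{Dmono} G. David, A monotonicity formula for minimal sets with a sliding boundary condition.
Publ. Mat. 60 (2016), 335--450.

\bibitem[Da4]{Dss} G. David, Local regularity properties of almost- and quasiminimal sets with a sliding boundary
condition. Ast\'erisque 411 (2019).

\bibitem[Da5]{Dvv} G. David, A local description of $2$-dimensional almost minimal sets bounded by a curve.
Ann. Fac. Sci. Toulouse Math. 31 (2022), no. 1, 1--382.

\bibitem[DL]{DL} G. David and C. Labourie, An existence theorem for sliding minimal sets.
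Preprint, 2025, arXiv:2510.01905.

\bibitem[DS]{DS} G. David and S. Semmes, Uniform rectifiability and quasiminimizing sets of arbitrary codimension.
Mem. Amer. Math. Soc. 144 (2000), no. 687.

\bibitem[DG]{DG} C. De Lellis and F. Glaudo, Boundary Plateau laws I and II.
Preprints, 2026, arXiv:2610.37559 and arXiv:2610.37560.

\bibitem[EWW]{EWW} T. Ekholm, B. White and D. Wienholtz, Embeddedness of minimal surfaces with total boundary
curvature at most $4\pi$. Ann. of Math. (2) 155 (2002), 209--234.

\bibitem[Fa]{Fa} Y. Fang, Local $C^{1,\beta}$-regularity at the boundary of two dimensional sliding almost minimal
sets in $\R^3$. Trans. Amer. Math. Soc. Ser. B 8 (2021), 130--189.

\bibitem[Fv]{Fv} V. Feuvrier, Condensation of polyhedric structures onto soap films.
Preprint, 2009, arXiv:0906.3505.

\bibitem[Ka]{Ka} R. Kaufman, A singular map of a cube onto a square.
J. Differential Geom. 14 (1979), 593--594.

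\bibitem[La]{La} C. Labourie, Weak limits of quasiminimizing sequences.
J. Geom. Anal. 31 (2021), no. 10, 10024--10135.

\bibitem[Li]{Li} X. Liang, Topological minimal sets and their applications.
arXiv:1103.3871; Calc. Var. Partial Differential Equations 47 (2013), 523--546.

\bibitem[LWY]{LWY} A. Lytchak, S. Wenger and R. Young, Dehn functions and H\"older extensions in asymptotic cones.
J. Reine Angew. Math. 763 (2020), 79--109.

\bibitem[Mo]{Mo} F. Morgan, Size-minimizing rectifiable currents. Invent. Math. 96 (1989), no. 2, 333--348.

\bibitem[Si]{Si} L. Simon, Lectures on geometric measure theory.
Proc. Centre Math. Anal. Austral. Nat. Univ. 3, Canberra, 1983.

\bibitem[Ta]{Ta} J. Taylor, The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces.
Ann. of Math. (2) 103 (1976), no. 3, 489--539.

\bibitem[WY]{WY} S. Wenger and R. Young, Lipschitz homotopy groups of the Heisenberg groups.
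Geom. Funct. Anal. 24 (2014), 387--402.

\end{thebibliography}

\end{document}
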